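\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}^2}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hs}{\hat\sigma}
\newcommand{\Ree}{{\rm Re}\,}
\newcommand{\Imm}{{\rm Im}\,}
\newcommand{\head}[1]{\medskip{\bf #1}\ \ }
\newcommand{\pf}{\medskip{\em Proof}.\ \ }
\newcommand{\done}{$\quad\Box$\medskip}

\begin{document}

\title{A sharp linearized stability theorem for quasi-invariant semiflows and the stability region of a necrotic tumor model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a stationary point of a semiflow to be exponentially stable modulo a Lie group of symmetries, and we find the optimal rate. The time-one map need only be differentiable at that one point. The group is arbitrary, the phase space need not be a manifold, and parabolicity is not assumed. This strengthens a theorem of Cui, and it applies to the necrotic tumor model with time-dependent nutrient diffusion, which couples a parabolic obstacle problem to a Hele-Shaw flow. For this model we find explicit constants $\gamma_*$ and $c_*$ such that the radial stationary solution is exponentially stable modulo translations if and only if the surface tension satisfies $\gamma>\gamma_*$ and the diffusion time satisfies $c<c_*$. For $c\neq c_*$ it is otherwise unstable, even at $\gamma=\gamma_*$. Non-radial stability was previously known for $c=0$, with the critical surface tension left undecided.
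\end{abstract}

\section{Introduction}

The linearized stability theorem decides the stability of a stationary point $x^*$ of $x'=F(x)$ from the sign of the spectral bound of $F'(x^*)$; for parabolic equations in Banach spaces see Chapter 9 of \cite{Lun}. It is silent when this bound is zero. A continuous symmetry that moves $x^*$ puts $0$ in the spectrum, because the whole orbit of $x^*$ is then stationary.

Cui \cite[Theorem 3.4]{Cui16} dealt with this situation for parabolic equations in Banach manifolds which are quasi-invariant under several Lie groups. He assumed that $F'$ is locally Lipschitz and that the actions are free and quasi-commute. He also assumed that ${\rm Ker}\,F'(x^*)$ is the tangent space of the orbit and complements the range, and that the nonzero spectrum is stable. He concluded that every nearby solution converges to a point of the orbit. Pr\"uss, Simonett and Zacher \cite{PSZ1,PSZ2} obtained convergence for any normally stable manifold of equilibria, without symmetry. Their principle was complemented by invariant foliations in \cite{PSW}, and was recently extended to general interpolation spaces by Matioc and Walker \cite{MW}. In all these theorems the equation is at least $C^1$ in a full neighborhood of $x^*$.

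Such regularity is hard to come by when a free boundary is of obstacle type. An example is the following model of a necrotic tumor, which goes back to Byrne and Chaplain \cite{BC}:
\begin{equation}\label{model}
\left\{\begin{array}{ll}
c\,\partial_t\sigma=\Delta\sigma-\sigma H(\sigma-\hs),\quad \sigma\geqslant\hs&\mbox{in }\Omega(t),\\
-\Delta\pi=a(\sigma-\hs)+bH(\sigma-\hs)-b&\mbox{in }\Omega(t),\\
\sigma=1,\quad \pi=\gamma\kappa,\quad V_n=-\partial_n\pi&\mbox{on }\partial\Omega(t).
\end{array}\right.
\end{equation}
Here $\Omega(t)\subseteq\R^3$ is the tumor, $\sigma$ the nutrient concentration and $\pi$ the pressure. The boundary has normal velocity $V_n$ and mean curvature $\kappa$, with $\kappa=1$ for the unit sphere, and $H$ is the indicator function of $(0,\infty)$. The set $\{\sigma=\hs\}$ is the necrotic core. As in \cite{Cui16} we assume throughout that
$$0<\hs<1,\qquad a>0,\qquad 0<b<a\hs .$$
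The constant $\gamma>0$ is the surface tension, and $c\geqslant0$ is the ratio of the diffusion time to the growth time. There is a unique radial stationary solution \cite{Cui06}.

Stability under radial perturbations was studied in \cite{CF,Cui06}. For $c=0$, Cui \cite[Theorem 6.8]{Cui16}, \cite{Cui19} proved stability modulo translations for $\gamma>\gamma^*$ and instability for $\gamma<\gamma^*$, where $\gamma^*$ is the maximum of a certain sequence $\gamma_2,\gamma_3,\ldots$. He obtained the smoothness needed for his abstract theorem from the Nash--Moser theorem. Related problems are treated in \cite{Wu,SHW}. For $c>0$ we know of non-radial stability results only for tumors without a core; see \cite{Cui09} for small $c$, and the work of Friedman and Hu \cite{FH1,FH2}.

This paper has two purposes. The first is to bring the abstract theorem into a necessary and sufficient form. Suppose that the time-one map of a quasi-invariant semiflow has a derivative $L$ at the stationary point. Let $r_*$ be the spectral radius of $L$ modulo the tangent space of the orbit. Under mild conditions on the action and on the phase space, we prove that {\em exponential stability modulo the group holds if and only if $r_*<1$, and the supremum of the possible rates is $-\log r_*$}. See Theorem 2.2. No regularity is assumed at any other point, and an example shows that this would be impossible without symmetry. For isolated stationary points, differentiability at one point was shown to suffice by Desch and Schappacher \cite{DS}. Our proof recenters the solution after each time step. This device is familiar from the theory of tangent cones \cite{AA}; for semilinear equations with noncommutative symmetry see also \cite{vW}.

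The second purpose is to determine the stability region of \eqref{model}. We find explicit positive constants $\gamma_*$ and $c_*$, depending only on $a,b,\hs$, such that {\em the radial stationary solution is exponentially stable modulo translations if and only if $\gamma>\gamma_*$ and $c<c_*$}. Moreover, {\em it is unstable if $\gamma\leqslant\gamma_*$ and $c<c_*$, if $\gamma<\gamma_*$, and if $c>c_*$}. See Theorem 5.6. For $c=0$ this identifies Cui's threshold as $\gamma_2$ and settles the critical case. The nutrient perturbation need only be small in the supremum norm, and no regularity of the boundary of the core is used. The mechanisms behind the thresholds have counterparts in \cite{FH1,FH2}, where a transcritical bifurcation in the second mode and a Hopf bifurcation were found for the nonnecrotic model. On the half-line $c=c_*$, $\gamma\geqslant\gamma_*$ we exclude exponential stability, but we do not decide Lyapunov stability.

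The paper is arranged as follows. Section 2 contains the abstract theorem, and Section 3 compares it with the earlier ones. In Section 4 we study the obstacle problem in a moving domain and show that \eqref{model} defines a semiflow which is differentiable at the stationary solution. In Section 5 we locate the spectrum, treat the critical surface tension, and prove the stability theorem for \eqref{model}.

\section{Quasi-invariant semiflows}

\subsection{Basic concepts}

A {\em local semiflow} on a set $\mathfrak M$ is a family of partially defined maps $S_t$, $t\geqslant0$, with $S_0={\rm id}$ and $S_{t+s}=S_tS_s$. Identities between such maps include equality of their domains. Let a Lie group $G$ act on $\mathfrak M$. The semiflow is {\em quasi-invariant} if there is a continuous homomorphism $\theta:G\to(0,\infty)$ with
\begin{equation}\label{qi}
S_t(g\eta)=g\,S_{\theta(g)t}\eta .
\end{equation}
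We fix a left-invariant Riemannian metric on $G$, denote by $|g|$ the distance of $g$ from the unit element, and denote the Lie algebra by $\mathfrak g$.

Let $\eta^*$ be a stationary point. Let $\varphi$ be an injection of a set $\mathcal U\ni\eta^*$ into a Banach space $E$, with $\varphi(\eta^*)=0$. Its image need not be open. We put $|\eta|=\|\varphi(\eta)\|$; a formula containing $\varphi(\eta)$ or $|\eta|$ includes the assertion that $\eta\in\mathcal U$. The following conditions refer to small $|\eta|$, small $g,h\in G$ and small $\xi\in\mathfrak g$.
\begin{enumerate}
\item[$(A1)$] $S_t\eta$ is defined and $|S_t\eta|\leqslant C|\eta|$ for $0\leqslant t\leqslant1$. There is a bounded linear operator $L$ on $E$ with $\varphi(S_1\eta)=L\varphi(\eta)+o(|\eta|)$.
\item[$(A2)$] There is a linear map $J:\mathfrak g\to E$ with $\varphi(e^\xi\eta^*)=J\xi+o(|\xi|)$, and
\begin{equation}\label{lip}
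\|\varphi(g\eta)-\varphi(gh\eta^*)\|\leqslant C_1\|\varphi(\eta)-\varphi(h\eta^*)\| .
\end{equation}
\item[$(A3)$] For every $x\in LE$ there are points $\eta_s$ with $\varphi(\eta_s)=sx+o(s)$ as $s\downarrow0$.
\end{enumerate}
The last condition is automatic if $\varphi(\mathcal U)$ is a neighborhood of $0$. Put $E_0=J\mathfrak g$. Applying $(A1)$ to the stationary points $e^{s\xi}\eta^*$, we see that $L$ is the identity on $E_0$. Let $\bar L$ be the induced operator on $E/E_0$ and $r_*$ its spectral radius.

\head{Definition 2.1}{\em We call $\eta^*$ exponentially stable modulo $G$, with rate $\lambda>0$, if for all small $|\eta|$ the solution $S_t\eta$ is global and there is $g\in G$ with
\begin{equation}\label{exp}
|g|\leqslant C|\eta|,\qquad \|\varphi(S_t\eta)-\varphi(g\eta^*)\|\leqslant Ce^{-\lambda\theta(g)t}|\eta|\quad(t\geqslant0).
\end{equation}
We call $\eta^*$ unstable modulo $G$ if there is $C$ such that, for each small $\delta>0$, there are points $\eta$ with arbitrarily small $|\eta|$ and times $t$ for which $|S_t\eta|\leqslant C\delta$ and ${\rm dist}(\varphi(S_t\eta),E_0)\geqslant\delta$.}

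\medskip
Since the local orbit of $\eta^*$ is tangent to $E_0$, in the second case the solution reaches a distance at least $\delta/2$ from it.

\subsection{The linearized stability theorem}

\head{Theorem 2.2}{\em Assume \eqref{qi}, $(A1)$ and $(A2)$.

$(1)$ If $r_*<1$, then $\eta^*$ is exponentially stable modulo $G$ with every rate $\lambda<-\log r_*$. Every $\eta$ with small $|\eta|$ can be written as $g\eta'$, where $|g|$ and $|\eta'|$ are small and $\eta'$ lies in the stable set $\mathcal M_s=\{\eta':|S_t\eta'|\to0\}$. Here $g$ is unique up to the isotropy group of $\eta^*$.

$(2)$ If $(A3)$ holds and $\eta^*$ is exponentially stable modulo $G$ with rate $\lambda$, then $r_*\leqslant e^{-\lambda}$.

$(3)$ If $(A3)$ holds and $L$ has spectrum outside, but not on, some circle $|z|=r_0>1$, then $\eta^*$ is unstable modulo $G$.}

\pf (1) Put $q=e^{-\lambda}>r_*$ and choose $n$ with $C_1\|\bar L^n\|\leqslant q^n/2$. Since $E_0$ is finite-dimensional, there is $\xi\in\mathfrak g$ with $|\xi|\leqslant C|\eta|$ and $\|L^n\varphi(\eta)-J\xi\|\leqslant\|\bar L^n\|\,|\eta|$. By $(A1)$ and $(A2)$, for small $|\eta|$,
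$$|e^{-\xi}S_n\eta|\leqslant C_1\|\varphi(S_n\eta)-\varphi(e^\xi\eta^*)\|\leqslant C_1\|\bar L^n\|\,|\eta|+o(|\eta|)\leqslant q^n|\eta| .$$
Iteration gives $\eta_0=\eta$ and $\eta_{j+1}=e^{-\xi_j}S_n\eta_j$ with $|\eta_j|+|\xi_j|\leqslant Cq^{nj}|\eta|$. Put $g_j=e^{\xi_0}\cdots e^{\xi_{j-1}}$, $t_0=0$ and $t_{j+1}=t_j+n/\theta(g_j)$. Then $S_{t_j}\eta=g_j\eta_j$ by \eqref{qi}.

A left-invariant metric is complete, so $g_j$ tends to some $g$, and $|g_j^{-1}g|\leqslant Cq^{nj}|\eta|$. Hence $t_j=nj/\theta(g)+O(1)$, and the solution is global. For $t_j\leqslant t\leqslant t_{j+1}$ we have $S_t\eta=g_jS_s\eta_j$ with $0\leqslant s\leqslant n$. Thus \eqref{lip} yields
$$\|\varphi(S_t\eta)-\varphi(g\eta^*)\|\leqslant C_1\|\varphi(S_s\eta_j)-\varphi(g_j^{-1}g\eta^*)\|\leqslant Cq^{nj}|\eta| ,$$
which is \eqref{exp}. By \eqref{qi} and \eqref{lip}, $g^{-1}\eta\in\mathcal M_s$. If also $\eta=g'\eta''$ with $g'$ small and $\eta''\in\mathcal M_s$, the same relations give $\varphi(S_t\eta)\to\varphi(g'\eta^*)$. Hence $g'\eta^*=g\eta^*$.

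(2) Let $x\in LE$. Apply \eqref{exp} to $\eta_s$ at time $n$, divide by $s$ and let $s\to0$. Since $\theta(g)\to1$ and ${\rm dist}(\varphi(g\eta^*),E_0)=o(s)$, we get ${\rm dist}(L^nx,E_0)\leqslant Ce^{-\lambda n}\|x\|$. Therefore $\|\bar L^{n+1}\|\leqslant Ce^{-\lambda n}$.

(3) Split $E=E_+\oplus E_-$ along the circle. Choose an equivalent norm $\max\{\|x_+\|,\|x_-\|\}$ such that $\|Lx_+\|\geqslant r_+\|x_+\|$ and $\|Lx_-\|\leqslant r_-\|x_-\|$, where $r_-<r_0<r_+$. Near $0$, the map $S_1$ preserves the cone $\|x_-\|\leqslant\|x_+\|$ and multiplies $\|x_+\|$ there by at least $r_0$. As $E_+\subseteq LE$, the cone contains arbitrarily small nonzero points $\varphi(\eta)$. As $E_0\subseteq E_-$, the first iterate with $\|x_+\|\geqslant\delta$ has the required properties. \done

The next lemma will handle a borderline case.

\head{Lemma 2.3}{\em Let $\mathfrak M'\subseteq\mathfrak M$ be invariant under $S_1$, and let $\varphi$ map $\mathfrak M'\cap\mathcal U$ into a closed subspace $\R e\oplus E_-$ of $E$. Suppose that $Le=e\notin E_0$, and that $E_-$ is a closed invariant subspace on which $L$ has spectral radius less than $1$. Let $\ell$ be the functional with $\ell(e)=1$ and kernel $E_-$. Suppose that there are a $C^1$ curve $x(s)\in\varphi(\mathfrak M'\cap\mathcal U)$ with $x(0)=0$, $x'(0)=e$, and a vector $v$ with $\ell(v)>0$, such that for every $M$
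$$\varphi(S_1\eta)=x(s)+L(\varphi(\eta)-x(s))+s^2v+o(s^2)\quad(s\downarrow0),$$
uniformly for $\eta\in\mathfrak M'$ with $\|\varphi(\eta)-x(s)\|\leqslant Ms^2$. Then $\eta^*$ is unstable modulo $G$.}

\pf Renorm so that $q=\|L|_{E_-}\|<1$, and fix $M>\|v-\ell(v)e\|/(1-q)$. Let $\varphi(\eta)=x(s)+y$ with $y\in E_-$, $\|y\|\leqslant Ms^2$ and $s>0$ small. Define $s'$ by $\ell(x(s'))=\ell(\varphi(S_1\eta))$. Then $\varphi(S_1\eta)=x(s')+y'$ with $y'\in E_-$ and
$$s'=s+\ell(v)s^2+o(s^2),\qquad y'=Ly+s^2(v-\ell(v)e)+o(s^2).$$
Hence $\|y'\|\leqslant Ms'^2$, and the step can be repeated. Starting from $x(s)$ with arbitrarily small $s>0$, the parameter increases past any fixed small level, and at most doubles in each step. The iterates are of the form $se+o(s)$ with $e\notin E_0$, so the assertion follows. \done

\section{Simple applications of Theorem 2.2}

We first show that the group cannot be replaced by a manifold of stationary points. The planar system
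$$x'=y^2,\qquad y'=-y+2\max\{-x^2,\min\{y,x^2\}\}$$
is locally Lipschitz, and its stationary set is the $x$-axis. It is differentiable at the origin with derivative ${\rm diag}(0,-1)$, so the origin is normally stable in the sense of \cite{PSZ1}. But $y'>0$ whenever $0<y<2x^2$. If $x(0),y(0)>0$, then $y$ stays above $\min\{y(0),2x(0)^2\}$ and $x\to\infty$.

Next we consider the setting of \cite[Theorem 3.4]{Cui16}. The quasi-commuting groups there form an iterated semidirect product $G$. In a chart with $x^*=0$, the equation is $x'=F(x)$. Here $F$ is $C^1$ with Lipschitz derivative from a neighborhood of $0$ in $X_0$ to $X$, the space $X_0$ is dense in $X$, and $A=F'(0)$ is sectorial with domain $X_0$. The action is continuous in $X_0$. The map $g\mapsto g0$ is differentiable in $X$. The map $x\mapsto gx$ is differentiable in the norm of $X$ at points of $X_0$, with derivative locally bounded in $L(X)$, and $F(gx)=\theta(g)\partial_x(gx)F(x)$.

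\head{Proposition 3.1}{\em In this setting $(A1)$--$(A3)$ hold with $E=X_0$ and $L=e^A$.}

\pf Local existence theory \cite[Theorem 8.1.1 and the proof of Theorem 9.1.2]{Lun} gives $\|x(t)-e^{tA}x(0)\|_{X_0}\leqslant C\|x(0)\|_{X_0}^2$ on $[0,1]$ for small data. This is $(A1)$, and $(A3)$ is trivial. Near $0$ we have
$$\|x-y\|_{X_0}\leqslant C(\|x-y\|_X+\|F(x)-F(y)\|_X).$$
Apply this to $gx$ and $gh0$. We have $\|gx-gh0\|_X\leqslant C\|x-h0\|_X$, $F(gh0)=0$ and $\|F(gx)\|_X\leqslant C\|F(x)-F(h0)\|_X$, so \eqref{lip} follows. Applied to $e^\xi0$ and $0$, the inequality gives $\|e^\xi0\|_{X_0}=O(|\xi|)$, whence $\|A(e^\xi0)\|_X=o(|\xi|)$. Since $A$ is closed, the derivative of the orbit map takes values in ${\rm Ker}\,A$ and exists in the graph norm. \done

Cui's spectral hypotheses say that $r_*<1$. Theorem 2.2 therefore gives his conclusions on global existence, convergence and decomposition. It also shows that these hypotheses are necessary for exponential stability. His further conclusion that $\mathcal M_s$ is a submanifold is an instance of the stable manifold theorem. It uses regularity in a neighborhood, and we do not claim it under $(A1)$ alone.

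\section{An obstacle problem in a moving domain}

\subsection{Reduction of the problem}

Put $u=\sigma-\hs$ and $m=1-\hs$, and let $\chi$ be the indicator function of $\{u>0\}$. The nutrient equation becomes
\begin{equation}\label{obs}
c\,\partial_tu=\Delta u-u-\hs\chi,\quad u\geqslant0\quad\mbox{in }\Omega(t),\qquad u=m\quad\mbox{on }\partial\Omega(t).
\end{equation}
We use polar coordinates $(r,\omega)$ and write $B_r=B(0,r)$. The radial stationary solution is $(B_R,U)$, where $U=0$ for $r\leqslant K$ and
$$U(r)=\frac{\hs}{r}\big[\sinh(r-K)+K\cosh(r-K)\big]-\hs\quad\mbox{for }r>K .$$
The radii $0<K<R$ are determined by (see \cite{Cui06,Cui16})
\begin{equation}\label{stat}
U(R)=m,\qquad 3a\int_K^RUr^2dr=bK^3 .
\end{equation}
We regard $U$ as defined for all $r$. Let $\chi_*$ be the indicator function of $\{r>K\}$, and put $\Sigma=\{K<r<R\}$.

Fix $0<\alpha<\beta<\nu<1$ and $K<K_1<K_2<R$. We write $\|\cdot\|_p$ for the norm of $C^p=C^p(\Sp)$, $\langle\cdot,\cdot\rangle$ for the product in $L^2(\Sp)$, and $Y_k$ for a spherical harmonic of degree $k$. Put
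$$\Omega_\rho=\{r<R+\rho(\omega)\},\qquad \Psi_\rho(x)=x+\vartheta(r)\rho(\omega)\omega,$$
where $\vartheta$ is smooth, vanishes for $r\leqslant K_2$ and equals $1$ near $R$.

A {\em state} is a pair $\eta=(\Omega,u)$, where $\Omega$ is a $C^{3+\alpha}$ domain and $u\geqslant0$ is a Lipschitz function with $u=m$ on $\partial\Omega$. For $\Omega=\Omega_\rho$ we set
$$\varphi(\eta)=(\rho,w),\qquad w=(u-U)\circ\Psi_\rho,\qquad E=C^{3+\alpha}\times L^\infty(B_R).$$
Let $\mathcal U$ consist of the states with $\|\rho\|_3+\|w\|_\infty$ less than a small fixed number, and let $\mathfrak M$ be the union of its translates.

A {\em solution} is a curve in $\mathfrak M$ with the following properties, locally in time and after a translation. The function $\rho$ is bounded in $C^{3+\alpha}$ and Lipschitz in $t$ with values in $C^\alpha$. The function $u$ is continuous and lies in $W^{2,1}_{q,\rm loc}$ for all $q<\infty$. The equations hold almost everywhere. If $c=0$, then \eqref{obs} is an elliptic problem for each $t>0$, and the initial value of $u$ is disregarded.

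\head{Lemma 4.1}{\em The equations for $\pi$ and $V_n$ in \eqref{model} are equivalent to
\begin{equation}\label{rho}
\rho'=\cA(\rho)\rho+\cB(\rho)f,\qquad f=aw+b(\chi-\chi_*),
\end{equation}
where the operators have the following properties for small $\rho$.

$(1)$ For $0<p<1$, $\cA$ is a smooth map from $C^{2+p}$ to $L(C^{3+p},C^p)$, and
$$\cA(0)Y_k=(am-\gamma d_k)Y_k,\qquad d_k=\frac{k(k-1)(k+2)}{2R^3}.$$

$(2)$ For large $q$, $\cB$ is a smooth map from $C^{2+\alpha}$ to $L(L^q(B_R),C^\nu)$, and $\langle\cB(0)f,Y_k\rangle=R^{-2}\int f\,(r/R)^kY_k\,dx$.

$(3)$ The same smoothness holds on distributions of fixed order supported in $\overline B_{K_1}$. For non-integer $p>1$, the norm of $\cB(\rho):L^1(B_{K_1})\to C^p$ is bounded in terms of $\|\rho\|_{p+1}$.}

\pf Note that $\chi-\chi_*$ is supported in $B_{K_1}$, since $w$ is small. Let $P$ be a radial solution of $-\Delta P=aU+b\chi_*-b$. By \eqref{stat}, $P'(R)=0$ and $P''(R)=-am$. Write $\pi=P+\pi_1+\pi_2$, where $\pi_1$ is harmonic with boundary value $\gamma\kappa-P$ and $\pi_2$ vanishes on the boundary. In the relation $\rho'=-\nabla\pi\cdot\nabla(r-\rho)$, the contribution of $\pi_2$ defines $\cB(\rho)f$.

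After pulling back by $\Psi_\rho$, the Laplacian depends smoothly on $\rho$, and the Dirichlet problem is uniquely solvable in $C^{1+p}$ and in $W^{2,q}$ \cite[Theorems 8.34 and 9.15]{GT}. The curvature is quasilinear in $\rho$, with linearization $-(2\rho+\Delta_\omega\rho)/2R^2$. So $P+\pi_1$ contributes $\cA_1(\rho)\rho+\mathscr N(\rho)$, where $\cA_1$ has the smoothness stated in (1), $\mathscr N:C^{2+p}\to C^p$ is smooth, and $\mathscr N(0)=0$. Put $\cA(\rho)=\cA_1(\rho)+\int_0^1\mathscr N'(s\rho)ds$. The formulas at $\rho=0$ follow from separation of variables and Green's identity.

For (3), write $\pi_2$ as the Newtonian potential of $f$, which is smooth near the boundary, minus a harmonic function. Then use the Schauder estimates. \done

Up to a constant, $\cA(0)$ is the linearized Hele-Shaw operator. It is sectorial in $C^p$ with domain $C^{3+p}$; this is proved in \cite{ES1,ES2} for little H\"older spaces and carries over by interpolation. Call $\rho(t)$, $0\leqslant t\leqslant1$, {\em admissible} if it is small in $C^3$, bounded in $C^{3+\alpha}$, and Lipschitz with values in $C^\alpha$. It is then H\"older continuous with values in $C^{2+\beta}$. By \cite[Section 6.1]{Lun}, $\cA(\rho(t))$ generates an evolution operator with
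\begin{equation}\label{evol}
\|T(t,s)\|_{L(C^p,C^{p'})}\leqslant C(t-s)^{-(p'-p)/3}
\end{equation}
for $p\leqslant p'<p+3$ taken from $\{\alpha,\nu,2+\alpha,3+\alpha,3+\beta\}$. The constant depends only on the bounds for $\rho$.

If $u_1,u_2\geqslant0$ satisfy the differential equation in \eqref{obs} up to errors whose difference is $e$, then Kato's inequality gives
\begin{equation}\label{kato}
(c\,\partial_t-\Delta+1)|u_1-u_2|+\hs|\chi_1-\chi_2|\leqslant|e|
\end{equation}
in the sense of distributions. Thus $|u_1-u_2|$ is bounded by $\|e\|_\infty$ plus its supremum on the parabolic boundary. Testing \eqref{kato} with a cutoff function, we also get
\begin{equation}\label{L1}
\int_0^t\!\|\chi_1-\chi_2\|_{L^1(B_{K_1})}\leqslant Cc\|u_1(0)-u_2(0)\|_\infty+C\!\int_0^t\!(\|u_1-u_2\|_\infty+\|e\|_\infty).
\end{equation}

\head{Lemma 4.2}{\em For admissible $\rho$ and an initial state $(\Omega_{\rho(0)},u_0)$, the problem \eqref{obs} has a unique solution. It has the following properties.

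$(1)$ $u$ is uniformly Lipschitz in $x$. For two admissible functions with the same initial state,
$$\|w_1(t)-w_2(t)\|_\infty\leqslant\Lambda\sup_{s\leqslant t}\|\rho_1(s)-\rho_2(s)\|_\infty,$$
where $\Lambda$ may depend on the Lipschitz constant of $u_0$.

$(2)$ If $|u-U|\leqslant\ep$ and $\ep$ is small, then $u>0$ for $r\geqslant K+C\sqrt\ep$, and $u=0$ for $r\leqslant K-C\sqrt\ep$, $t\geqslant C\ep$.}

\pf After pulling back by $\Psi_\rho$ we have an obstacle problem with continuous leading coefficients and bounded lower order coefficients. It is solved by penalization \cite[Chapter 1]{Fr}, and uniqueness follows from \eqref{kato}.

(1) Let $d=R+\rho-r$. Near the boundary, $|\nabla d|\geqslant1$ while $\partial_td$ and $\Delta d$ are bounded. For large $N$, therefore, $(c\,\partial_t-\Delta)(1-e^{-Nd})$ has a positive lower bound in a boundary strip. Since $(c\,\partial_t-\Delta)u$ is bounded, the maximum principle gives $|u-m|\leqslant\Lambda d$. Extend solutions by $m$ outside their domains. If two moving domains differ by at most $\delta$, the solutions differ by at most $C\Lambda\delta$ outside the intersection. By \eqref{kato} the same bound holds inside, apart from the difference of the initial data. Apply this first to $u$ and its translates, and then to $u_1$ and $u_2$.

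(2) The first claim holds because $U\geqslant(r-K)^2/C$ for $r>K$. For the second, let
$$\bar u=\hs|x-x_0|^2/12+\hs(t_0-t)/2c,$$
omitting the last term if $c=0$. Then $(c\,\partial_t-\Delta+1)\bar u\geqslant-\hs$ for $t\leqslant t_0$, while $(c\,\partial_t-\Delta+1)u=-\hs$ where $u>\bar u$. If $B(x_0,C\sqrt\ep)\subseteq B_K$, then $u\leqslant\ep\leqslant\bar u$ on the parabolic boundary of $B(x_0,C\sqrt\ep)\times(t_0-C\ep,t_0)$. Hence $u(x_0,t_0)=0$. \done

\subsection{The semiflow and its linearization}

For the critical case we must compare solutions with states that are only approximately stationary. Let $X$ be a diffeomorphism of $\R^3$, close to the identity in $C^6$, with $X(B_R)=\Omega_{\hat\rho}$. Put $\hat u=U\circ X^{-1}$. We call $(\Omega_{\hat\rho},\hat u)$ a {\em comparison state}, write $\hat x=(\hat\rho,\hat w)$ for its image under $\varphi$, and define its defects by
$$\hat e=\Delta\hat u-\hat u-\hs\hat\chi\quad\mbox{in }B_{R+1},\qquad \hat V=\cA(\hat\rho)\hat\rho+\cB(\hat\rho)\hat f .$$
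For $X={\rm id}$ we obtain $\eta^*=(B_R,U)$, and both defects vanish.

\head{Lemma 4.3}{\em Solutions are unique, and so define a translation invariant local semiflow $S_t$ on $\mathfrak M$. If $|\eta|$ is small, then $S_t\eta$ exists on $[0,1]$. For a comparison state put $\ep=\|\varphi(\eta)-\hat x\|+\|\hat V\|_\nu+\|\hat e\|_\infty$. Then}
\begin{equation}\label{apri}
\sup_{t\leqslant1}\|\varphi(S_t\eta)-\hat x\|+\|\rho(1)-\hat\rho\|_{3+\beta}+\int_0^1\|\chi-\hat\chi\|_{L^1}dt\leqslant C\ep .
\end{equation}

\pf Let $\rho$ be admissible with the given initial value. Solve \eqref{obs}, and then solve $\tilde\rho'=\cA(\rho)\tilde\rho+\cB(\rho)f$ with $\tilde\rho(0)=\rho(0)$. The difference $d=\tilde\rho-\hat\rho$ satisfies
\begin{equation}\label{diff}
d'=\cA(\rho)d+[\cA(\rho)-\cA(\hat\rho)]\hat\rho+[\cB(\rho)-\cB(\hat\rho)]f+\cB(\hat\rho)(f-\hat f)+\hat V .
\end{equation}
Put $y(t)=\sup_{s\leqslant t}\|\rho(s)-\hat\rho\|_{3+\alpha}$. On $\partial\Omega(t)$ we have $|u-\hat u|\leqslant Cy$. So \eqref{kato} and \eqref{L1} give
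$$\|u-\hat u\|_\infty+\|w-\hat w\|_\infty\leqslant C(\ep+y),\qquad \int_0^t\|\chi-\hat\chi\|_{L^1}\leqslant C\Big(\ep+\int_0^ty\Big).$$
By Lemma 4.1(3), the forcing term $b\cB(\hat\rho)(\chi-\hat\chi)$ in \eqref{diff} is bounded in $C^{3+\beta}$ by $C\|\chi-\hat\chi\|_{L^1}$. The other forcing terms are bounded in $C^\nu$ by $C(\ep+y)$. Hence, by \eqref{evol},
\begin{equation}\label{volt}
\|d(t)\|_{3+\alpha}\leqslant C_2\ep+C_2\int_0^t(t-s)^{-1+(\nu-\alpha)/3}y(s)\,ds .
\end{equation}

Take first $X={\rm id}$, so that $\ep=|\eta|$. As long as $\|w\|_\infty$, $\|\rho\|_{3+\alpha}$ and $\|\tilde\rho\|_{3+\alpha}$ are small, $\|\tilde\rho'\|_\alpha$ is bounded by a fixed constant $C_0$. Consider the functions $\rho$ with the given initial value, with Lipschitz constant at most $C_0$ in $C^\alpha$, and with $\|\rho(t)\|_{3+\alpha}\leqslant2C_2\ep e^{Nt}$. They form a closed subset of $C([0,1],C^{2+\alpha})$. By \eqref{volt}, $\rho\mapsto\tilde\rho$ maps this set into itself if we first fix $N$ large and then take $\ep$ small. The Lipschitz constant of $u_0$ has not entered so far.

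For two such functions, $\tilde\rho_1-\tilde\rho_2$ solves the equation with operator $\cA(\rho_1)$, zero initial value and forcing
$$[\cA(\rho_1)-\cA(\rho_2)]\tilde\rho_2+[\cB(\rho_1)-\cB(\rho_2)]f_1+\cB(\rho_2)(f_1-f_2).$$
We estimate $\cB(\rho_2)(\chi_1-\chi_2)$ in $L^1(0,t;C^{2+\alpha})$ and the other terms in $C^\alpha$. Lemma 4.2(1), \eqref{evol} and \eqref{L1} then give
$$\|\tilde\rho_1(t)-\tilde\rho_2(t)\|_{2+\alpha}\leqslant C(\Lambda)\int_0^t(t-s)^{-2/3}\sup_{s'\leqslant s}\|\rho_1(s')-\rho_2(s')\|_{2+\alpha}\,ds .$$
So some iterate of the map is a contraction, and existence follows. The same inequality applies, locally in time, to any two solutions. This proves uniqueness.

Finally, for a solution we have $\tilde\rho=\rho$, and \eqref{volt} with Gronwall's lemma gives $y(1)\leqslant C\ep$. Using \eqref{evol} once more, with $p'=3+\beta$, we obtain \eqref{apri}. \done

Let $\delta_K$ denote surface measure on $\partial B_K$. For $(\zeta_0,v_0)\in E$ and $V\in C^\nu$, the linearized problem is
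\begin{equation}\label{lin}
\left\{\begin{array}{l}
c\,\partial_tv=\Delta v-v\ \mbox{ in }\Sigma,\qquad v=0\ \mbox{ for }r\leqslant K,\qquad v|_{r=R}=-U'(R)\zeta,\\[2pt]
\zeta'=\cA(0)\zeta+\cB(0)\big(av+(b/\hs)\,\partial_rv|_{r=K^+}\,\delta_K\big)+V,\\[2pt]
\zeta(0^+)=\zeta_0+(bc/\hs)\,\cB(0)(v_0{\bf 1}_{B_K}),\qquad v(0)=v_0\ \mbox{ weakly in $\Sigma$ if }c>0 .
\end{array}\right.
\end{equation}
The jump of $\zeta$ at $t=0$ accounts for nutrient placed in the core, which is consumed at once. The first line of \eqref{lin} gives
$$\|v(t)\|_\infty+\|\partial_rv(t)|_{r=K^+}\|_\infty\leqslant Ct^{-1/2}\|v_0\|_\infty+C\sup_{s\leqslant t}\|\zeta(s)\|_\infty .$$
Thus the second line is a Volterra equation, and \eqref{lin} has a unique locally bounded solution. We denote its value at $t=1$ by $L(\zeta_0,v_0)+\Gamma V$.

By \eqref{evol} and parabolic regularity, bounded data give solutions that are equicontinuous for $t>0$ and bounded in $C^{3+\beta}\times{\rm Lip}(B_R)$ at $t=1$. A limit of solutions solves the problem whose data are the weak$^*$ limits. Hence $L$ and $\Gamma$ are compact, and they take bounded weak$^*$ convergent sequences to norm convergent ones.

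\head{Lemma 4.4}{\em Let $\hat x_j$ be comparison states with $X_j\to{\rm id}$ in $C^6$. Suppose that $\ep_j\to0$, $\|\varphi(\eta_j)-\hat x_j\|+\|\hat V_j\|_\nu=O(\ep_j)$ and $\|\hat e_j\|_\infty=o(\ep_j)$. Then}
$$\varphi(S_1\eta_j)=\hat x_j+L(\varphi(\eta_j)-\hat x_j)+\Gamma\hat V_j+o(\ep_j).$$

\pf It suffices to prove this along a subsequence of any given subsequence. By \eqref{apri}, the functions $\zeta_j=(\rho_j-\hat\rho_j)/\ep_j$ and $v_j=(u_j-\hat u_j)/\ep_j$ are bounded. Since $\hat u_j\to U$ in $C^1$, we have $(w_j-\hat w_j)/\ep_j=v_j\circ\Psi_{\rho_j}+o(1)$. We may assume that, in the weak$^*$ sense,
$$(\varphi(\eta_j)-\hat x_j)/\ep_j\to(\zeta_0,v_0),\qquad \hat V_j/\ep_j\to V,\qquad v_j\to v .$$

We begin in the interior. Fix $t_0>0$ and $0<\delta<t_0/2$. By Lemma 4.2(2), for large $j$ we have $v_j=0$ for $r\leqslant K-\delta$, $t\geqslant\delta$, and $(c\,\partial_t-\Delta+1)v_j=o(1)$ for $r\geqslant K+\delta$. By \eqref{kato}, $|v_j|$ is a subsolution up to $o(1)$. Compare it in the shell $K-\delta<r<K_2$ with a solution that vanishes on the inner sphere. This gives
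$$|v_j|\leqslant C(t_0)(r-K+\delta)+o(1)\qquad\mbox{for }K-\delta\leqslant r\leqslant K_1,\ t\geqslant t_0 .$$
If $c>0$, interior estimates now show that $v_j\to v$ locally uniformly in $B_R\times(0,1]$. The limit vanishes for $r\leqslant K$, solves the equation in $\Sigma$, and has the initial value $v_0$ there.

Next we pair \eqref{diff}, divided by $\ep_j$, with $Y_k$. We drop the two terms with brackets and replace $\cA(\rho_j)$ and $\cB(\hat\rho_j)$ by $\cA(0)$ and $\cB(0)$. The error tends to $0$ in $L^1(0,1)$, by \eqref{apri} and because $f_j\to0$ in $L^1(0,1;L^q)$. Let $\psi\in C_0^\infty(B_R)$ agree with $(r/R)^kY_k$ on $B_{K_1}$. The equations for $u_j$ and $\hat u_j$ give
\begin{equation}\label{weak}
\frac{\hs}{\ep_j}\int_0^t\!\!\int(\chi_j-\hat\chi_j)\psi=\int_0^t\!\!\int v_j(\Delta\psi-\psi)-c\int(v_j(t)-v_j(0))\psi+o(1).
\end{equation}
Thus $\langle\zeta_j,Y_k\rangle$ solves a scalar linear integral equation with convergent data, and it converges locally uniformly on $(0,1]$. For $c=0$ this uses only the weak$^*$ convergence of $v_j$. By \eqref{apri}, $\zeta_j$ converges locally uniformly on $\Sp\times(0,1]$ to some $\zeta$, and $\zeta_j(1)\to\zeta(1)$ in $C^{3+\alpha}$.

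On $r=R$ we have $v_j\circ\Psi_{\rho_j}=-U'(R)\zeta_j+o(1)$. Near this sphere these functions solve uniformly parabolic equations with bounded coefficients and right-hand sides $o(1)$. Boundary barriers therefore give $v_j\circ\Psi_{\rho_j}\to v$ uniformly on $\overline B_R$ for each $t>0$. If $c=0$, we apply the interior and boundary arguments at each fixed $t$, where the limit is determined by $\zeta(t)$.

By Green's identity, the right-hand side of \eqref{weak} tends to
$$\int_0^t\!\!\int_{\partial B_K}\psi\,\partial_rv+c\int_{B_K}v_0\psi .$$
So $(\zeta,v)$ solves \eqref{lin}, and $(\varphi(S_1\eta_j)-\hat x_j)/\ep_j\to L(\zeta_0,v_0)+\Gamma V$ in $E$. The continuity property of $L$ and $\Gamma$ finishes the proof. \done

\head{Corollary 4.5}{\em Conditions $(A1)$--$(A3)$ hold for the translation group, with $\theta=1$ and $Jz=(z\cdot\omega,-z\cdot\nabla U)$.}

\pf Lemmas 4.3 and 4.4 with $X={\rm id}$ give $(A1)$. The expansion in $(A2)$ holds because $U\in C^{1,1}$.

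Let $(\rho_z,w_z)=\varphi(\eta^*+z)$. The boundary of $\Omega_\rho+z'$ is parametrized by $p=(R+\rho)\omega+z'$, and $p/|p|$ is a $C^{3+\alpha}$ diffeomorphism of $\Sp$ close to the identity. The quantity $|p|-R-\rho_{z+z'}(p/|p|)$ is a smooth function of $(\omega,\rho(\omega),z,z')$ which vanishes when $\rho(\omega)=\rho_z(\omega)$. Its $C^{3+\alpha}$ norm is therefore at most $C\|\rho-\rho_z\|_{3+\alpha}$. Furthermore, $\sup_\Omega|u-U(\cdot-z)|$ is unchanged when both states are translated, and it differs from $\|w-w_z\|_\infty$ by at most $C\|\rho-\rho_z\|_\infty$. This proves \eqref{lip}.

If $(\zeta,v)\in LE$, then $v$ is Lipschitz, vanishes on $B_K$, and equals $-U'(R)\zeta$ on $r=R$. Take
$$\rho=s\zeta,\qquad w=sv+\vartheta\,[m-U(R+s\zeta)+sU'(R)\zeta],$$
and replace the resulting $u$ by its positive part. Both corrections to $s(\zeta,v)$ are $O(s^2)$, the second because $U\geqslant(r-K)^2/C$ for $r>K$. This proves $(A3)$. \done

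\section{The stability region of the necrotic tumor model}

\subsection{The spectrum}

Put $h=R-K$ and $x=r-K$. For $r>K$, the function $U'$ is positive and satisfies $U'''+2U''/r-2U'/r^2=U'$, with $U'(K)=0$ and $U''(K^+)=\hs$. Hence $(r^4(U'/r)')'=r^3U'>0$, and consequently $U'''-U'=-2(U'/r)'<0$. Therefore
\begin{equation}\label{mono}
(U'/r)'>0,\qquad (U'/\sinh x)'<0,\qquad m\geqslant U'(R)\tanh(h/2),
\end{equation}
where the third relation follows from the second by integration.

Let $\mu$ be the measure on $[K,R]$ given by $aU'dr$ together with an atom of mass $b$ at $K$. By \eqref{stat},
\begin{equation}\label{W}
W(r):=\int_{[K,r]}s^3d\mu(s)=ar^3U(r)+3a\int_r^RUs^2ds\geqslant aR^3U(r),
\end{equation}
and in particular $W(R)=amR^3$. Define
$$\cL_k\xi=\frac{(r^2U'^2\xi')'}{r^2U'^2}-\frac{(k-1)(k+2)}{r^2}\,\xi,$$
so that $(\Delta-1)(U'\xi Y_k)=U'(\cL_k\xi)Y_k$ in $\Sigma$. For $k\geqslant1$ we have a maximum principle: if $\xi$ is Lipschitz on $[K,R]$, $\cL_k\xi\geqslant0$ weakly and $\xi(R)\leqslant0$, then $\xi\leqslant0$. To see this, multiply by $r^2U'^2\xi^+$ and integrate.

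For $\Ree z>-1$, let $\xi_k(r;z)$ be the smooth solution of $\cL_k\xi=z\xi$ on $[K,R]$ with $\xi(R)=1$. It is obtained by solving a Dirichlet problem for $\Delta-1-z$ in $\Sigma$ and dividing by $U'$. It is analytic in $z$ and positive for real $z$. Write $\xi_k=\xi_k(\cdot\,;0)$. The maximum principle gives $\xi_0\geqslant\xi_1=1\geqslant\xi_2\geqslant\cdots>0$. Put
$$M_k(z)=\int\Big(\frac rR\Big)^{k+2}\xi_k(r;z)\,d\mu,\qquad D_k(\lambda)=\lambda+\gamma d_k+M_k(c\lambda)-am .$$
Then $M_0(0)>M_1(0)=am$. Substitution shows that
\begin{equation}\label{eig}
(\zeta,v)=e^{\lambda t}\big(Y_k,\,-U'\xi_k(r;c\lambda)Y_k\big)
\end{equation}
solves \eqref{lin} with $V=0$ if and only if $D_k(\lambda)=0$. For $k\geqslant2$ put $\gamma_k=(am-M_k(0))/d_k$; these are the numbers $\gamma_k$ of \cite{Cui16}. Let $y_0$ be the least positive root of $\Ree M_0(iy)=am$, which exists by Lemma 5.3 below. The thresholds are
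\begin{equation}\label{thr}
\gamma_*=\gamma_2,\qquad c_*=\min\{c_0,c_1\},\qquad c_0=-\frac{y_0}{\Imm M_0(iy_0)},\qquad c_1=-\frac1{M_1'(0)} .
\end{equation}

\head{Lemma 5.1}{\em $\gamma_2>\gamma_3>\cdots>0$.}

\pf We have
$$\frac{k\gamma_k}{2R^3}=\int\Big(\frac rR\Big)^3\Big[\frac{1-\xi_k}{(k-1)(k+2)}+\xi_k\,\frac{1-(r/R)^{k-1}}{(k-1)(k+2)}\Big]d\mu>0 .$$
The second term in the bracket is nonincreasing in $k$. So is the first, because it vanishes at $R$ and $-\cL_1$ maps it to $\xi_k/r^2$. \done

\head{Lemma 5.2}{\em We have $0<c_1<\infty$, and $|M_k(z)-M_k(0)|\leqslant|z|/c_1$ for $k\geqslant1$, $\Ree z\geqslant0$. If $h\leqslant2$, then $1/c_1\geqslant amh^2/54$.}

\pf The function $\psi_1=-\partial_z\xi_1(\cdot\,;0)$ solves $-\cL_1\psi_1=1$ with $\psi_1(R)=0$. Hence
$$\psi_1=\int_r^RQ\,dr,\qquad Q=\frac1{r^2U'^2}\int_K^rs^2U'(s)^2ds,$$
and
$$\frac1{c_1}=\int\Big(\frac rR\Big)^3\psi_1\,d\mu=\frac1{R^3}\int_K^RQW\,dr .$$
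The function $\psi=(\xi_k-\xi_k(\cdot\,;z))/z$ solves $-\cL_k\psi+z\psi=\xi_k$. Kato's inequality gives $-\cL_1|\psi|\leqslant1$, so $|\psi|\leqslant\psi_1$. This proves the bound for $M_k$.

For $x\leqslant2$ we have $x\coth x<3$. By \eqref{mono}, $U'/x^3$ decreases, and hence so do $rU'/x^4$ and $U/x^4$. Thus $Q\geqslant x/9$ and $U\geqslant m(x/h)^4$. By \eqref{W}, $1/c_1\geqslant a\int_K^R QU\,dr\geqslant amh^2/54$. \done

\head{Lemma 5.3}{\em The number $c_0$ is well defined and positive. The function $D_0$ has no zero with $\Ree\lambda\geqslant0$ if $c<c_0$. It has a purely imaginary zero if $c=c_0$, and a zero with $\Ree\lambda>0$ if $c_0<c\leqslant c_1$.}

\pf With $s=\sqrt{1+z}$ we have $U'\xi_0(r;z)=RU'(R)\sinh(sx)/(r\sinh(sh))$. Put $p_j=1+j^2\pi^2/h^2$. The sine series of $\sinh(sx)$ and the product formula for $\sinh$ give $M_0=M^a+M^b$, where
$$M^a(z)=\sum_{j\geqslant1}\frac{A_j}{z+p_j},\qquad A_j=\frac{2aU'(R)}h\Big(1-(-1)^j\frac KR\Big)>0,$$
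$$M^b(z)=\frac{bU'(R)K}{\hs R\sinh h}\prod_{j\geqslant1}\Big(1+\frac z{p_j}\Big)^{-1}.$$
By \eqref{mono},
$$M^a(0)=aU'(R)\int_K^R\frac rR\,\frac{\sinh x}{\sinh h}\,dr<aU'(R)\tanh\frac h2\leqslant am .$$
For $y>0$ the derivative of $\Ree M^a(iy)$ is negative. Also $M^b(iy)=B(y)e^{-i\Theta(y)}$, where $B>0$ decreases and $\Theta=\sum\arctan(y/p_j)$ is increasing, concave and unbounded. Since $\sum1/p_j\leqslant\min\{h^2/6,h/2\}$,
\begin{equation}\label{phase}
\Theta(y)\leqslant y\min\{h^2/6,h/2\}.
\end{equation}

The case $c=0$ is clear, so let $c>0$. In the variable $z=c\lambda$ the equation is $z/c+M_0(z)=am$. In the closed right half-plane $|M_0|\leqslant M_0(0)$, so the roots there are $O(c)$. As $M_0(0)>am$, the point $0$ is never a root, and there are no such roots for small $c$. Their number can change only when some $iy$, $y>0$, is a root, that is, when
$$\Ree M_0(iy)=am,\qquad \frac1c=\tau(y):=\sum_j\frac{A_j}{p_j^2+y^2}+B(y)\frac{\sin\Theta(y)}y .$$
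Call $y$ a {\em crossing} if the first of these equations holds. Call it {\em forward} if moreover $\frac d{dy}\Ree M_0(iy)<0$. At a forward crossing the root is simple, and $dz/dc=z/(c+c^2M_0'(z))$ has positive real part. So the root enters the right half-plane as $c$ increases.

At any crossing $\cos\Theta>0$, because $\Ree M^a<am$. While $0<\Theta\leqslant\pi/2$, the derivative of $\Ree M_0(iy)$ is negative. This range therefore contains exactly one crossing $y_0$. It is forward, and $\tau(y_0)=1/c_0>0$. Every other crossing $y$ has $\Theta(y)>3\pi/2$. By concavity,
$$\frac{\sin\Theta(y_0)}{y_0}\geqslant\frac2\pi\,\frac{\Theta(y_0)}{y_0}\geqslant\frac2\pi\,\frac{\Theta(y)}y>\frac1y ,$$
and so $\tau(y)<\tau(y_0)$. Thus roots first reach the axis at $c=c_0$, and they enter there. It remains to show that none leaves while $c\leqslant c_1$. For this we prove that a crossing $y$ which is not forward has $\tau(y)<1/c_1$.

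Let $h\leqslant2$. At such a crossing $B'\cos\Theta-B\Theta'\sin\Theta>0$, so $\sin\Theta<0$. By \eqref{phase}, $y>9\pi/h^2$. Using $p/(p^2+y^2)\leqslant1/2y$ and Lemma 5.2, we find
$$\tau(y)<\frac{M^a(0)}{2y}<\frac{amh^2}{18\pi}<\frac{amh^2}{54}\leqslant\frac1{c_1}.$$

Let $h>2$. We claim that $y_0$ is the only crossing. Any other one has $y>3\pi/h$ by \eqref{phase}, and
$$M^b(0)\geqslant am-\Ree M^a(iy)>M^a(0)-\Ree M^a(iy)\geqslant\frac{A_1y^2}{p_1(p_1^2+y^2)} .$$
Since $b<a\hs$ and $A_1>4aU'(R)K/hR$, this implies $4\sinh h<hp_1(1+p_1^2/y^2)$. But $p_1<7/2$ and $p_1^2/y^2<h^2/7$, so the right-hand side is less than $7h/2+h^3/2<4\sinh h$. This is a contradiction. \done

Let $E'$ be the subspace of those elements of $E$ which are invariant under rotations about the $x_3$-axis and under the reflection through the origin. Let $Y=\pm(3\omega_3^2-1)/2$, with the sign to be chosen later, and put $e=(Y,-U'\xi_2Y)$.

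\head{Lemma 5.4}{\em $(1)$ If $\gamma>\gamma_*$ and $c<c_*$, then $r_*<1$.

$(2)$ If $\gamma<\gamma_*$ or $c>c_*$, then $L$ has an eigenvalue of modulus greater than $1$.

$(3)$ If $\gamma=\gamma_*$ or $c=c_*$, then $r_*\geqslant1$.

$(4)$ If $\gamma=\gamma_*$ and $c<c_*$, then $1$ is an algebraically simple eigenvalue of $L|_{E'}$ with eigenvector $e$, and the rest of the spectrum of $L|_{E'}$ lies in the open unit disk.}

\pf Since $L$ is compact, the part of its spectrum in $|z|\geqslant1$ has a finite-dimensional spectral subspace. This subspace is invariant under rotations and under \eqref{lin} with $V=0$, which acts on it as a continuous group of matrices. It is therefore spanned by the initial values of solutions of the form $e^{\lambda t}$ times a polynomial in $t$, with $\Ree\lambda\geqslant0$. We may separate these into spherical harmonics.

If $\zeta=0$ for such a solution, then $v=0$, because $\Delta-1-c\lambda$ is invertible in $\Sigma$ with Dirichlet conditions. So the purely exponential solutions are given by \eqref{eig}. If instead $\zeta=(t+\zeta_0)e^{\lambda t}Y_k$, then
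$$v=-e^{\lambda t}U'\big[(t+\zeta_0)\xi_k(r;c\lambda)+c\,\partial_z\xi_k(r;c\lambda)\big]Y_k,$$
and the equation for $\zeta$ becomes $(t+\zeta_0)D_k(\lambda)+D_k'(\lambda)=0$. Hence Jordan chains correspond exactly to multiple zeros.

We have $D_1(0)=0$, $D_1'(0)=1-c/c_1$, and $D_k(0)=d_k(\gamma-\gamma_k)$ for $k\geqslant2$. The solutions \eqref{eig} with $k=1$ and $\lambda=0$ span $E_0$. Let $k\geqslant1$, $c<c_1$ and $\Ree\lambda\geqslant0$. By Lemma 5.2,
$$D_k(\lambda)=D_k(0)+\lambda(1-\tau_k(\lambda)),\qquad|\tau_k(\lambda)|\leqslant c/c_1<1 .$$
So in this half-plane $D_k$ has no zero if $D_k(0)>0$, and only a simple zero at $0$ if $D_k(0)=0$. With Lemmas 5.1 and 5.3, this proves (1) and (4).

Each $D_k$ tends to $+\infty$ along the positive axis. Hence $D_2$ has a positive zero if $\gamma<\gamma_*$, and $D_1$ has one if $c>c_1$. With Lemma 5.3 this proves (2).

If $\gamma=\gamma_*$ or $c=c_0$, then \eqref{eig} gives an eigenvector outside $E_0$ whose eigenvalue has modulus $1$. If $c=c_1$, there is a Jordan chain above $E_0$. This proves (3). \done

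\subsection{The critical surface tension}

Put $I_j=\int_{\Sp}Y^j$, so that $I_3\neq0$. In this subsection $\nabla$ and $\Delta_\omega$ act on the sphere when applied to $Y$, $\rho$ or $Z$. Integration by parts gives $\int Y|\nabla Y|^2=3I_3$.

\head{Lemma 5.5}{\em Let $\gamma=\gamma_*$. There are comparison states $\hat x_s\in E'$, given by diffeomorphisms $X_s$ depending smoothly on $s$, with $X_0={\rm id}$. They form a $C^1$ curve with tangent $e$ at $s=0$, and
$$\|\hat e_s\|_\infty=O(s^3),\qquad \hat V_s=s^2V+O(s^3)\ \mbox{ in }C^\nu,\qquad \langle V,Y\rangle/I_3>0 .$$}

\pf Write $\xi=\xi_2$. We first construct the level surfaces of $\hat u_s$. For $K\leqslant r\leqslant R+2$ put
$$X_s(r\omega)=Z(r,\omega)\omega,\qquad Z=r+s\xi Y+s^2\Xi(r,\omega),$$
and extend $X_s$ smoothly by a radial cutoff. Let $N=1+|\nabla Z|^2/Z^2$. The chain rule shows that at the point $Z\omega$, for $r>K$,
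$$Z_r^3\hat e_s=U''Z_r(N-Z_r^2)+U'\Big[\frac{2Z_r^2}Z-\frac{2Z_r^3}r-NZ_{rr}+\frac{2Z_r\nabla Z\cdot\nabla Z_r-Z_r^2\Delta_\omega Z}{Z^2}\Big].$$
The term of order $s$ is $-U'(\cL_2\xi)Y=0$. The term of order $s^2$ vanishes if
\begin{align*}
(\Delta-1)(U'\Xi)={}&U''\Big(\frac{\xi^2}{r^2}|\nabla Y|^2-3\xi'^2Y^2\Big)+\frac{2U'\xi\xi'}{r^2}|\nabla Y|^2\\
&+U'\Big(-\frac{4\xi'^2}r+\frac{8\xi\xi'}{r^2}-\frac{10\xi^2}{r^3}\Big)Y^2 .
\end{align*}
We solve this in $\Sigma$ with zero Dirichlet data for $U'\Xi$ and divide by $U'$. The result $\Xi$ is smooth, vanishes at $r=R$, and consists of zonal harmonics of degrees $0,2,4$. Both $\xi$ and $\Xi$ continue past $R$ by their ordinary differential equations. Thus $\hat\rho_s=sY$ and $\hat e_s=O(s^3)$. Since $U\in C^1$, the curve $\hat x_s$ is $C^1$, and its tangent at $0$ is $e$.

Define $\psi(r)$ by $\langle\Xi,Y\rangle=I_3\psi$. Then $\psi(R)=0$ and
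\begin{equation}\label{psi}
\cL_2\psi=\frac{3U''}{U'}\Big(\frac{\xi^2}{r^2}-\xi'^2\Big)-\frac{4\xi'^2}r+\frac{14\xi\xi'}{r^2}-\frac{10\xi^2}{r^3}.
\end{equation}

We next compute the velocity. Split $\hat f_s$ by a cutoff function supported in $B_{K_1}$ and equal to $1$ near $\overline B_K$. The inner part is smooth in $s$ as a distribution, and the outer part is smooth in $s$ with values in $L^q$. By Lemma 4.1, $\hat V_s$ is smooth in $s$. It vanishes at $s=0$, and its derivative there is $-D_2(0)Y=0$. So $\hat V_s=s^2V+O(s^3)$.

Write the harmonic polynomial $r^2Y$ as $\Pi(p)=p\cdot Ap$, with a symmetric matrix $A$. Green's identity for the pressure in $\Omega=\Omega_{sY}$ gives
\begin{equation}\label{mom}
\int_{\Sp}\hat V_s(R+sY)^4Y=\int_\Omega(a\hat u_s+b\hat\chi_s-b)\Pi-\gamma_*\int_{\partial\Omega}\kappa\,\partial_n\Pi .
\end{equation}
In $\Omega$ we have $a\hat u_s+b\hat\chi_s-b=am-\int{\bf 1}_{X_s(B_r)}\,d\mu(r)$, and $\int_{X_s(B_r)}\Pi=\frac15\int_{\Sp}Z^5Y$. By \eqref{W}, the first integral on the right of \eqref{mom} is therefore
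$$4R\gamma_*I_2\,s+I_3\,s^2\int r^3(2-2\xi^2-r\psi)\,d\mu+O(s^3),$$
where we have used $4\gamma_*=\int r^3(1-r\xi/R)\,d\mu$.

The first variation formula for the area gives $\int\kappa\,\partial_n\Pi=-\int n\cdot An$. With $\rho=sY$ we have, up to $O(s^3)$,
$$n\cdot An\,dS=\Big[(R+\rho)^2Y-(R+\rho)\nabla Y\cdot\nabla\rho+\nabla\rho\cdot A\nabla\rho-\tfrac12Y|\nabla\rho|^2\Big]d\omega .$$
On tangent vectors $A=Y+\frac12\nabla^2Y$, whence $\int\nabla Y\cdot A\nabla Y=\frac{15}2I_3$. It follows that
$$\int_{\partial\Omega}\kappa\,\partial_n\Pi=4RI_2\,s-4I_3\,s^2+O(s^3).$$
Inserting both expansions into \eqref{mom}, we obtain
\begin{equation}\label{coef}
R^4\langle V,Y\rangle=I_3\int r^3\Big(3-2\xi^2-\frac{r\xi}R-r\psi\Big)d\mu .
\end{equation}

It remains to determine the sign. On $(K,R]$ put
$$p=1-r\xi'/\xi,\qquad q=rU''/U'-1 .$$
The equations for $\xi$ and $U'$ become
$$rp'=2q(1-p)-p(5-p),\qquad rq'=r^2-q(q+3).$$
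By \eqref{mono}, $q>0$, and $q\to\infty$ as $r\downarrow K$. From $(r^2U'^2\xi')'=4U'^2\xi$ we get $\xi'(K)=0$ and $\xi'>0$ for $r>K$. So $p(K)=1$ and $p\leqslant1$. Moreover $p>0$, since $p'>0$ at any zero of $p$.

We claim that $q>p+p^2$. This holds near $K$, and at a point where $q=p+p^2$ we would have
$$r(q-p-p^2)'=r^2+p^2(1-2p+3p^2)>0,$$
which is impossible at a first such point. Now \eqref{psi} and a direct computation give
$$r^3\cL_2\psi=\xi^2\big(3pq(2-p)-7p^2\big),\qquad r^3\cL_2(\xi^2/r)=2\xi^2(p^2-q).$$
Consequently
$$\frac{r^3}{\xi^2}\,\cL_2\Big(\psi-\frac{\xi^2}r+\frac\xi R\Big)=q(2+6p-3p^2)-9p^2\geqslant p(2-p+3p^2-3p^3)>0 .$$
The function in parentheses vanishes at $R$, so the maximum principle gives $r\psi\leqslant\xi^2-r\xi/R$. The integral in \eqref{coef} is thus at least $3\int r^3(1-\xi^2)\,d\mu>0$. \done

\subsection{The stability theorem}

Write $\sigma_s=\hs+U$. We consider initial data for which $\Omega(0)=\Omega_{\rho_0}$, and $\sigma_0\geqslant\hs$ is Lipschitz and equals $1$ on the boundary.

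\head{Theorem 5.6}{\em Let $\gamma>0$ and $c\geqslant0$, and let $\gamma_*$ and $c_*$ be given by \eqref{thr}. The radial stationary solution of \eqref{model} is exponentially stable modulo translations if and only if $\gamma>\gamma_*$ and $c<c_*$. More precisely, the following assertions hold.

$(1)$ Let $\gamma>\gamma_*$ and $c<c_*$. There are $\ep_0,\lambda_0,C>0$ such that, whenever
$$\ep:=\|\rho_0\|_{3+\alpha}+\sup_{\Omega(0)}|\sigma_0-\sigma_s|<\ep_0,$$
the problem has a unique global solution. There is a point $x_0$ with $|x_0|\leqslant C\ep$ such that $\Omega(t)=x_0+\Omega_{\rho(t)}$ and
$$\|\rho(t)\|_{3+\alpha}+\sup_{\Omega(t)}|\sigma(\cdot,t)-\sigma_s(\cdot-x_0)|\leqslant C\ep e^{-\lambda_0t}\qquad(t\geqslant0).$$

$(2)$ If $\gamma<\gamma_*$ or $c>c_*$, the stationary solution is unstable modulo translations.

$(3)$ If $\gamma=\gamma_*$ and $c<c_*$, it is also unstable modulo translations.}

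\pf By Corollary 4.5, Theorem 2.2 applies. Together with Lemma 5.4(1)--(3), it gives the stated equivalence and assertion (1). It also gives (2), because $L$ is compact and so a circle as in Theorem 2.2(3) exists.

For (3) we use Lemma 2.3. Let $\mathfrak M'$ be the set of states having the symmetries that define $E'$; it is invariant by uniqueness. Lemma 5.4(4) gives $E'=\R e\oplus E_-$. Lemmas 5.5 and 4.4, with $\ep_j=s_j^2$, give the required expansion with $x(s)=\hat x_s$ and $v=\Gamma V$. Since $L$ and $\Gamma$ commute with the projections onto spherical harmonics,
$$\ell(\Gamma V)=\ell(\Gamma Y)\,\langle V,Y\rangle/I_2 .$$

Suppose that $\ell(\Gamma Y)=0$. The solution of \eqref{lin} with zero initial data and forcing $Y$ equals $\sum_{j<n}L^j\Gamma Y$ at $t=n$, so it would be bounded. Its first component is $\zeta(t)Y$, and the Laplace transform $\tilde\zeta$ of $\zeta$ satisfies $D_2(\lambda)\,\lambda\tilde\zeta(\lambda)=1$ for $\lambda>0$. As $\lambda\downarrow0$, the factor $\lambda\tilde\zeta$ would stay bounded while $D_2(\lambda)\to0$. This is a contradiction.

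Hence $\ell(\Gamma Y)\neq0$. This number is unchanged when $Y$ is replaced by $-Y$, because $\ell$ changes sign as well. On the other hand, $\langle V,Y\rangle$ has the sign of $I_3$. We may therefore choose the sign of $Y$ so that $\ell(\Gamma V)>0$, and Lemma 2.3 applies. \done

{\em Remark}.\ \ In case (1) the necrotic core converges too. By Lemma 4.2(2), for $t\geqslant1$ it lies between the balls with center $x_0$ and radii $K\pm C\sqrt\ep\,e^{-\lambda_0t/2}$. For $c=0$, which is the problem of \cite{Cui16,Cui19}, Theorem 5.6 decides stability for every $\gamma>0$.

\begin{thebibliography}{99}

\bibitem{AA} W. K. Allard and F. J. Almgren, On the radial behavior of minimal surfaces and the uniqueness of their tangent cones, \textit{Ann. of Math.}, \textbf{113}(1981), pp. 215--265.
\bibitem{BC} H. Byrne and M. Chaplain, Growth of necrotic tumors in the presence and absence of inhibitors, \textit{Math. Biosci.}, \textbf{135}(1996), pp. 187--216.
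\bibitem{Cui06} S. Cui, Formation of necrotic cores in the growth of tumors: analytic results, \textit{Acta Math. Sci. Ser. B}, \textbf{26}(2006), pp. 781--796.
\bibitem{Cui09} S. Cui, Lie group action and stability analysis of stationary solutions for a free boundary problem modeling tumor growth, \textit{J. Diff. Equa.}, \textbf{246}(2009), pp. 1845--1882.
\bibitem{Cui16} S. Cui, Linearized stability theorem for invariant and quasi-invariant parabolic differential equations in Banach manifolds with applications to free boundary problems, arXiv:1606.09393.
\bibitem{Cui19} S. Cui, Analysis of a free boundary problem modeling the growth of necrotic tumors, arXiv:1902.04066.
\bibitem{CF} S. Cui and A. Friedman, Analysis of a mathematical model of the growth of necrotic tumors, \textit{J. Math. Anal. Appl.}, \textbf{255}(2001), pp. 636--677.
\bibitem{DS} W. Desch and W. Schappacher, Linearized stability for nonlinear semigroups, \textit{Differential Equations in Banach Spaces}, Lecture Notes in Math., vol. 1223, Berlin: Springer, 1986, pp. 61--73.
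\bibitem{ES1} J. Escher and G. Simonett, Classical solutions for Hele-Shaw models with surface tension, \textit{Adv. Diff. Equa.}, \textbf{2}(1997), pp. 619--642.
\bibitem{ES2} J. Escher and G. Simonett, A center manifold analysis for the Mullins-Sekerka model, \textit{J. Diff. Equa.}, \textbf{143}(1998), pp. 267--292.
\bibitem{Fr} A. Friedman, \textit{Variational Principles and Free-Boundary Problems}, New York: Wiley, 1982.
\bibitem{FH1} A. Friedman and B. Hu, Bifurcation from stability to instability for a free boundary problem arising in a tumor model, \textit{Arch. Rat. Mech. Anal.}, \textbf{180}(2006), pp. 293--330.
\bibitem{FH2} A. Friedman and B. Hu, Stability and instability of Liapunov-Schmidt and Hopf bifurcation for a free boundary problem arising in a tumor model, \textit{Trans. Amer. Math. Soc.}, \textbf{360}(2008), pp. 5291--5342.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Berlin: Springer, 1983.
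\bibitem{Lun} A. Lunardi, \textit{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Basel: Birkh\"auser, 1995.
\bibitem{MW} B.-V. Matioc and Ch. Walker, Linearized stability of non-isolated equilibria of quasilinear parabolic problems in interpolation spaces, arXiv:2603.03833.
\bibitem{PSW} J. Pr\"uss, G. Simonett and M. Wilke, Invariant foliations near normally hyperbolic equilibria for quasilinear parabolic problems, arXiv:1206.1162.
\bibitem{PSZ1} J. Pr\"uss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, \textit{J. Diff. Equa.}, \textbf{246}(2009), pp. 3902--3931.
\bibitem{PSZ2} J. Pr\"uss, G. Simonett and R. Zacher, On normal stability for nonlinear parabolic equations, arXiv:0811.1784.
\bibitem{SHW} H. Song, B. Hu and Z. Wang, Stationary solutions of a free boundary problem modeling the growth of vascular tumors with a necrotic core, arXiv:1909.08781.
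\bibitem{vW} J. van Winden, Noncommutative orbital stability of stochastic patterns in Banach spaces, arXiv:2406.16642.
\bibitem{Wu} J. Wu, Asymptotic behavior of a free boundary problem for the growth of multi-layer tumors in necrotic phase, arXiv:1802.03112.

\end{thebibliography}
\end{document}
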